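\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\oH}{\mathsf{H}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\PS}{\mathsf{P}_{\mathrm{S}}}
\newcommand{\PF}{\mathsf{P}_{\mathrm{F}}}
\newcommand{\PU}{\mathsf{P}_{\mathrm{U}}}
\newcommand{\Ld}{\mathsf{L}_{\rightarrow}}
\newcommand{\Li}{\mathsf{L}_{\leftarrow}}
\newcommand{\oX}{\mathsf{X}}
\newcommand{\oY}{\mathsf{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

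\title{Finiteness of monoids generated by class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of the standard operators on classes of algebras generate a finite monoid.
For these operators this settles the finiteness question in Problem~24 of Gr\"atzer's
{\em Universal Algebra}, partially answered by Nelson in 1967. The principal step is the
construction, in ZFC, of a commutative local ring whose closure under direct products and
ultraproducts is not reached after any finite number of alternations.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The closure of a class of algebras under several constructions can often be described by a single word
in the corresponding {\em class operators}. The basic example is Birkhoff's formula $\oH\oS\oP$ for
the variety generated by a class. Class operators form an ordered monoid under composition, and
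Problem~24 in Gr\"atzer's book \cite{Gr} proposes to investigate the submonoids generated by various
sets of them, in particular, their finiteness. Pigozzi \cite{Pi} showed that $\oH$, $\oS$ and $\oP$
generate a monoid with $18$ elements. Retracts $\oR$ and subdirect products $\PS$ were added to this
picture in \cite{MT} and \cite{Ta}, respectively. For the same operators on special classes of
algebras, see \cite{CJ,Neu,LT}.

The earlier result closest to ours is due to Nelson \cite{Ne}, see also \cite{Hof}. She gave a partial
solution to Problem~24 by proving that each of the sets
\begin{displaymath}
\{\oH,\oS,\oP,\PS\},\qquad \{\oC,\oH,\oS,\oP,\PF\},\qquad \{\oC,\oH,\oS,\PU,\PF\}
\end{displaymath}
generates a finite monoid. Here $\oC$, $\PF$ and $\PU$ stand for covers, reduced products and
ultraproducts. Two pairs of operators occur in none of these sets, namely, $\{\oP,\PU\}$ and
$\{\oC,\PS\}$. As far as we know, it has not been decided for either pair whether the monoid it
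generates is finite.

In this paper we answer the finiteness question for all subsets of the list consisting of Nelson's
operators, retracts, direct limits and inverse limits. It turns out that such a subset generates a
finite monoid if and only if it contains no limit operator and neither of the two pairs above.
Each of the two pairs satisfies no relations apart from idempotency of its members.

Most of the work concerns $\oP$ and $\PU$. All words in these two operators lie below the idempotent
operator $\PF$, and they also lie below $\oS\oP\PU$, see \cite{GL}. To separate the words from each
other, one has to show that a given algebra has {\em no} short expression in terms of products and
ultraproducts. The difficulty is that such an expression may involve arbitrary ultrafilters on
arbitrarily large sets, and that an ultrapower usually remembers little about its ultrafilter.
We therefore construct a commutative ring whose ultrapowers do remember the size of the ultrafilter.
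These sizes are then arranged in a nested pattern, of which a product adds no layer and an ultraproduct
adds at most one. No set-theoretic hypotheses beyond ZFC are used.

Section~\ref{s2} contains definitions and two lemmas on closure operators. The positive part of the
classification is proved in Section~\ref{s3}. The additional ingredient here is a commutation relation
between retracts and covers, see Lemma~\ref{lemRC}. In Section~\ref{s4} we treat the pair
$\{\oC,\PS\}$, using finite algebras associated with a poset, and also the two limit operators.
The ring mentioned above is constructed in Section~\ref{s5}, and Proposition~\ref{propring} states its
key property. In Section~\ref{s6} we use it to show that products and ultraproducts form a strict
hierarchy, see Theorem~\ref{thmPU}. The classification is given in Theorem~\ref{thmmain}, and the
monoids generated by the two exceptional pairs are described in Theorem~\ref{thmfree}.

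\section{Preliminaries}\label{s2}

\subsection{Notation and setup}\label{s2.1}

All algebras are non-empty and have finitary operations. A {\em class} is a class of algebras of the
same type, closed under isomorphisms. When a class is given by a list of algebras, isomorphic copies
are tacitly added. Index sets are non-empty and filters are proper.

Given an ultrafilter $U$ on a set $J$, we say that a statement holds for {\em almost all} $k$ if it
holds on a member of $U$. Elements of an ultraproduct $\prod_U B_k$ are denoted by their
representatives $(b_k)$. If $W_k$ is an ultrafilter on $I_k$ for each $k\in J$, then the {\em sum}
$\sum_U W_k$ is the ultrafilter on $\bigsqcup_k I_k$ formed by all $Z$ such that $Z\cap I_k\in W_k$
for almost all $k$. For every algebra $M$ we have
\begin{equation}\label{eqsum}
\textstyle\prod_U\big(M^{I_k}/W_k\big)\cong M^{\bigsqcup_k I_k}\big/\sum_U W_k.
\end{equation}
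An ultrafilter on an infinite cardinal $\lambda$ is {\em regular} if it contains sets $N_\xi$, where
$\xi<\lambda$, such that each point belongs to only finitely many $N_\xi$. Every infinite cardinal
carries a regular ultrafilter. Our references for ultraproducts and for set theory are \cite{CK}
and \cite{Je}.

\subsection{Class operators}\label{s2.2}

For a class $\cK$, we consider the following classes:
\begin{itemize}
\item $\oH(\cK)$, $\oS(\cK)$ and $\oR(\cK)$ consist of homomorphic images, subalgebras and retracts
of members of $\cK$, respectively;
\item $\oC(\cK)$ consists of all algebras which are unions of subalgebras belonging to $\cK$;
\item $\oP(\cK)$, $\PS(\cK)$, $\PF(\cK)$ and $\PU(\cK)$ consist of direct products, subdirect products,
reduced products and ultraproducts of members of $\cK$, respectively;
\item $\Ld(\cK)$ and $\Li(\cK)$ consist of direct limits and of non-empty inverse limits,
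respectively, of systems in $\cK$ indexed by directed posets.
\end{itemize}
Operators are composed from right to left. We write $\oX\leq\oY$ if $\oX(\cK)\subset\oY(\cK)$ for
all classes $\cK$ of all types. For a set $\Sigma$ of operators, we denote by $\langle\Sigma\rangle$
the monoid it generates.

All ten operators are monotone and satisfy $\cK\subset\oX(\cK)$. In particular, the order is
compatible with composition. The first eight are also idempotent, that is, they are
{\em closure operators}. If $\oX\leq\oY$ are closure operators, then $\oX\oY=\oY\oX=\oY$.
This applies to
\begin{equation}\label{eqcomp}
\oR\leq\oH,\qquad \oR\leq\oS,\qquad \oP\leq\PF,\qquad \PU\leq\PF.
\end{equation}

\subsection{Monoids generated by closure operators}\label{s2.3}

The following is a form of Nelson's finiteness criterion from \cite{Ne}. It also follows from
finiteness of Kiselman's semigroup, see \cite{KM}.

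\begin{lemma}\label{lemfin}
Let $\oX_1,\dots,\oX_n$ be closure operators such that $\oX_j\oX_i\leq\oX_i\oX_j$ for all $i<j$.
Then $\langle\oX_1,\dots,\oX_n\rangle$ is finite.
\end{lemma}

\begin{proof}
By induction, we may assume that $G:=\langle\oX_2,\dots,\oX_n\rangle$ is finite. For $w\in G$, we have
$w\oX_1\leq\oX_1w$ and hence $\oX_1w\oX_1\leq\oX_1w\leq\oX_1w\oX_1$. Thus all occurrences of $\oX_1$ in a word,
except for the leftmost one, can be deleted. Our monoid is therefore equal to $G\cup G\oX_1G$.
\end{proof}

A word in two letters is {\em alternating} if adjacent letters are different.

\begin{lemma}\label{lemtwo}
Let $\oX$ and $\oY$ be closure operators such that $\langle\oX,\oY\rangle$ is infinite, and let $u$ and
$v$ be different alternating words in $\oX$ and $\oY$. Then $u\leq v$ if and only if $u$ is shorter
than $v$.
\end{lemma}

\begin{proof}
If $u$ is shorter than $v$, then $u$ is a factor of $v$ and hence $u\leq v$. Assume that $u\leq v$
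and that $u$ is not shorter than $v$. If $v$ is empty, then $\oX$ or $\oY$ is the identity and our monoid is
finite. Otherwise let $v'$ be the second alternating word of the same length as $v$. Then
$v'\leq u\leq v$. We may assume that $v$ begins with $\oX$, so $\oX v'\leq\oX v=v$. The word $\oX v'$
is obtained from $v$ by appending the letter which differs from the last letter of $v$. It follows that
$v\oX=v\oY=v$ as operators. Every alternating word longer than $v$ begins with $v$ or with $\oY v$
and hence defines one of these two operators. Again the monoid is finite, a contradiction.
\end{proof}

\section{Commutation relations}\label{s3}

\subsection{Elementary relations}\label{s3.1}

Most of the next lemma is well known, cf.\ \cite{Gr,Ne,Pi}.

\begin{lemma}\label{lemrel}
{\hspace{2mm}}
\begin{enumerate}[$($i$)$]
\item\label{rel1} $\oY\oX\leq\oX\oY$ for $\oY\in\{\oP,\PF,\PU\}$ and $\oX\in\{\oR,\oC,\oH,\oS,\PS\}$.
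\item\label{rel2} $\PS\oX\leq\oX\PS$ for $\oX\in\{\oR,\oH,\oS\}$.
\item\label{rel3} $\oS\oH\leq\oH\oS$, $\oH\oC\leq\oC\oH$ and $\oS\oC\leq\oC\oS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a filter $F$ on a set $I$. The functor $\prod_F$ preserves surjections, injections and retractions.
This proves claim~\eqref{rel1} for $\oH$, $\oS$ and $\oR$. If $a_i\in D_i$ for subalgebras
$D_i\subset A_i$, then $(a_i)$ belongs to the subalgebra $\prod_F D_i$ of $\prod_F A_i$. This proves it
for $\oC$. Now let each $A_i$ be a subdirect product of algebras $B_{ij}$, where $j\in J_i$. Every
$s\in\prod_i J_i$ gives a surjection $\prod_F A_i\to\prod_F B_{i,s(i)}$. Given $(a_i)\neq(b_i)$,
choose $s(i)$ separating $a_i$ from $b_i$ whenever $a_i\neq b_i$. The corresponding surjection
separates $(a_i)$ from $(b_i)$. This proves claim~\eqref{rel1} for $\PS$.

Let $A\subset\prod_i A_i$ be subdirect and let $r_i:B_i\to A_i$ be surjections. Set $r:=\prod_i r_i$ and
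$B:=r^{-1}(A)$. Then $B\subset\prod_i B_i$ is subdirect and $r(B)=A$. If all $r_i$ are retractions, then
so is $r:B\to A$. This proves claim~\eqref{rel2} for $\oH$ and $\oR$. Further,
$\PS\oS\leq\oS\oP\oS\leq\oS\oP\leq\oS\PS$.

The three inequalities in claim~\eqref{rel3} follow, respectively, by taking the preimage of a
subalgebra, the images of the members of a cover, and the non-empty intersections of these members
with a subalgebra.
\end{proof}

\subsection{Retracts versus covers}\label{s3.2}

\begin{lemma}\label{lemRC}
We have $\oC\oR\leq\oR\oC$.
\end{lemma}

\begin{proof}
Let $A$ be the union of subalgebras $A_i$, and let $r_i:D_i\to A_i$ be a retraction of
$D_i\in\cK$ onto its subalgebra $A_i$. We may assume that the sets $D_i\setminus A_i$ are disjoint from
each other and from $A$. Set $B:=\bigcup_i D_i$ and let $r:B\to A$ be the union of all $r_i$.
For an operation symbol $f$ and a tuple $\mathbf{x}$ in $B$, define
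\begin{displaymath}
f^B(\mathbf{x}):=
\begin{cases}
f^{D_i}(\mathbf{x}), & \text{if all entries of $\mathbf{x}$ belong to some $D_i$};\\
f^A(r(\mathbf{x})), & \text{otherwise}.
\end{cases}
\end{displaymath}
This is well defined: a tuple which lies in two different $D_i$ lies in both corresponding $A_i$, and
both values are then equal to $f^A(\mathbf{x})$. By construction, $A$ and all $D_i$ are subalgebras of
$B$, so $B\in\oC(\cK)$. In both cases of the definition we have $r(f^B(\mathbf{x}))=f^A(r(\mathbf{x}))$.
Hence $r$ is a retraction of $B$ onto $A$.
\end{proof}

\subsection{The finite cases}\label{s3.3}

\begin{proposition}\label{propfin}
Let $\Sigma\subset\{\oR,\oC,\oH,\oS,\PS,\PF,\oP,\PU\}$ contain neither $\{\oC,\PS\}$ nor $\{\oP,\PU\}$.
Then $\langle\Sigma\rangle$ is finite.
\end{proposition}

\begin{proof}
Order the eight operators as they are listed in the formulation. By \eqref{eqcomp} and
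Lemmas~\ref{lemrel} and~\ref{lemRC}, we have $\oY\oX\leq\oX\oY$ whenever $\oX$ precedes $\oY$, with the
possible exception of the two excluded pairs. Now apply Lemma~\ref{lemfin}.
\end{proof}

\section{Covers, subdirect products and limits}\label{s4}

\subsection{Algebras associated with a poset}\label{s4.1}

Let $Q$ be a countable poset. For a subset $T\subset Q$, define the algebra $A(T)$ on the set
$T\sqcup\{0\}$. It has the constant $0$ and, for all $q\leq p$ in $Q$, the unary operation
\begin{displaymath}
f_{p,q}(z):=
\begin{cases}
q, & \text{if $z=p$ and $q\in T$};\\
0, & \text{otherwise}.
\end{cases}
\end{displaymath}
The isomorphism class of $A(T)$ determines $T$, since $p\in T$ if and only if $f_{p,p}$ is not constant.

\begin{lemma}\label{lemposet}
Let $T\subset Q$ be non-empty and let $\cK$ be a class.
\begin{enumerate}[$($i$)$]
\item\label{pos1} $A(T)\in\oC(\cK)$ if and only if $T$ is a union of lower sets $T'$ of $T$ such that
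$A(T')\in\cK$.
\item\label{pos2} $A(T)\in\PS(\cK)$ if and only if $T$ is a union of upper sets $T'$ of $T$ such that
$A(T')\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subalgebras of $A(T)$ are exactly the $A(T')$, where $T'$ is a lower set of $T$. This gives
claim~\eqref{pos1}. If a congruence relates $p\in T$ to some other element, then, applying $f_{p,p}$, we
see that it relates $p$ to $0$. Hence congruences are exactly the equivalences which collapse
$D\cup\{0\}$ to a point, for a lower set $D$ of $T$. The corresponding quotient is $A(T\setminus D)$.
A family of such congruences separates points if and only if the upper sets $T\setminus D$ cover $T$.
This gives claim~\eqref{pos2}.
\end{proof}

\subsection{Covers versus subdirect products}\label{s4.2}

Take $Q=\{a,x_0,x_1,x_2,\dots\}$ with the order generated by
\begin{displaymath}
x_i<x_0\quad\text{for even $i>0$},\qquad\qquad x_0<x_i\quad\text{for odd $i$}.
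\end{displaymath}
In particular, $a$ is not comparable with any other element. Set $T_n:=\{a,x_0,\dots,x_n\}$ and let $\cK$
consist of $A(T_0)$ and of all $A(T_n\setminus\{a\})$, where $n\geq 0$.

\begin{proposition}\label{propCS}
The algebra $A(T_n)$ belongs to $w(\cK)$ for some word $w$ of length $n$ in $\oC$ and $\PS$, but for
no shorter word. Consequently, $\langle\oC,\PS\rangle$ is infinite.
\end{proposition}

\begin{proof}
For $n>0$, the set $T_n$ is the union of $T_{n-1}$ and $T_n\setminus\{a\}$. Both are lower sets of
$T_n$ if $n$ is odd, and both are upper sets if $n$ is even. Existence of $w$ thus follows from
Lemma~\ref{lemposet} by induction.

Call $T\subset Q$ {\em valid} if $a\in T$ implies $x_0\in T$ and, for all $i$, $x_{i+1}\in T$ implies
$x_i\in T$. Unions of valid sets are valid. Hence, by Lemma~\ref{lemposet}, the set $T$ is valid whenever
$A(T)\in w(\cK)$ for some word $w$.

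We show, by induction on the length of $w$, that $A(T_n)\in w(\cK)$ forces this length to be at least
$n$. For the empty word this is clear. Let $w=\oX w'$, where $\oX$ is a letter. By Lemma~\ref{lemposet},
there is a lower or an upper set $T$ of $T_n$ such that $a\in T$ and $A(T)\in w'(\cK)$. As $T$ is valid,
we have $T=T_j$ for some $j$. In particular, $x_0\in T$. So $T$ contains all $x_i\in T_n$ with even $i$
or all $x_i\in T_n$ with odd $i$. In both cases $j\geq n-1$, which completes the induction.
\end{proof}

\subsection{Direct and inverse limits}\label{s4.3}

It is known that passing to direct limits is not an idempotent operation, see \cite{Ha} for a study of
iterated direct limits. For completeness, we give an elementary argument which covers all powers of
both limit operators.

\begin{proposition}\label{proplim}
Both $\langle\Ld\rangle$ and $\langle\Li\rangle$ are infinite.
\end{proposition}

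\begin{proof}
Let $X$ be a countable set. For $T\subset X$, let $D(T)$ be the algebra on $(X\setminus T)\sqcup\{0\}$
with the constant $0$ and, for each $x\in X$, a constant unary operation whose value is $x$ if
$x\notin T$ and $0$ otherwise. A homomorphism $D(T)\to D(T')$ exists if and only if $T\subset T'$,
and it is then unique. The limit of a direct system of algebras $D(T_i)$ is $D(\bigcup_i T_i)$. The
limit of an inverse system is $D(\bigcap_i T_i)$, since a thread with an entry $x\neq 0$ is eventually
equal to $x$.

For a family $\cF$ of subsets of $X$, let $\cF^{(0)}:=\cF$ and let $\cF^{(t+1)}$ consist of the unions of
all directed subfamilies of $\cF^{(t)}$. By the above, using complements in the case of $\Li$, it is
enough to find, for each $n\geq1$, a pair $(X,\cF)$ such that $X\in\cF^{(n)}\setminus\cF^{(n-1)}$.

For $n=1$, take the finite initial segments of $\omega$. Given a pair $(X,\cF)$ for $n$, set
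\begin{displaymath}
[m,T]:=\big(T\times\{0,\dots,m-1\}\big)\cup\big(X\times\{m\}\big)\subset X\times\omega,
\qquad m\geq 1,\quad T\subset X,
\end{displaymath}
and $\mathcal{G}:=\{[m,T]\,:\,m\geq1,\ T\in\cF\}$. We have $[m,T]\subset[m',T']$ if and only if either
$m=m'$ and $T\subset T'$, or $m<m'$ and $T'=X$. So $m$ is constant on every directed family of sets
$[m,T]$ with $T\neq X$. By induction on $t$, we get
$\mathcal{G}^{(t)}=\{[m,T]\,:\,m\geq1,\ T\in\cF^{(t)}\}$ for all $t\leq n$. Therefore $\mathcal{G}^{(n)}$
does not contain $X\times\omega$, but it contains the chain of all $[m,X]$, whose union is $X\times\omega$.
\end{proof}

\subsection{Reduction to a finite type}\label{s4.4}

The algebras used above have a constant $0$ and countably many unary operations $f_0,f_1,\dots$.
To such an algebra $A$ we associate the algebra $\widehat{A}$ on $A\sqcup\{u_0,u_1,\dots\}$ with
constants $0$ and $u_0$, a unary operation $t$ and a binary operation $f$. We set $t(u_n):=u_{n+1}$ and
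$f(u_n,a):=f_n(a)$ for $a\in A$. All other values of $t$ and $f$ are $0$.

\begin{lemma}\label{lemhat}
Let $w$ be a word in $\oC$ and $\PS$, a power of $\Ld$, or a power of $\Li$. Then
$\widehat{A}\in w(\widehat{\cK})$ if and only if $A\in w(\cK)$.
\end{lemma}

\begin{proof}
Every homomorphism $\widehat{A}\to\widehat{B}$ fixes all $u_n$ and maps $A=t^{-1}(0)$ to $B$. Hence
$A\mapsto\widehat{A}$ is a full and faithful functor, and it commutes with direct and inverse limits.
This settles the case of $\Ld$ and $\Li$.

Subalgebras of $\widehat{A}$ are exactly the $\widehat{B}$, where $B$ is a subalgebra of $A$. The property
that all $t^n(u_0)$ are different is preserved by $\oC$ and by $\PS$, so only quotients of $\widehat{A}$ with
this property are relevant. If a congruence relates $u_n$ to an element of $A$, then it relates both
$u_{n+1}$ and $u_{n+2}$ to $0$. Thus the relevant quotients are exactly the $\widehat{B}$, where $B$ is a
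quotient of $A$. The claim follows by induction on the length of $w$.
\end{proof}

\section{A ring which detects the size of ultrafilters}\label{s5}

\subsection{Choice of cardinals}\label{s5.1}

We define functions $h_n$ on infinite cardinals such that $h_n(\nu)>\nu$. Set $h_0(\nu):=\nu^+$.
Given $h_n$ and $\nu$, define a strictly increasing sequence $(\nu_\xi)_{\xi<\nu^+}$ by
\begin{equation}\label{eqseq}
\nu_0:=\nu^+,\qquad \nu_{\xi+1}:=h_n(\nu_\xi),\qquad
\nu_\xi:=\sup_{\eta<\xi}\nu_\eta\quad\text{for limit $\xi$},
\end{equation}
and let $h_{n+1}(\nu)$ be its supremum. This is a singular cardinal of cofinality $\nu^+$.

Fix a strong limit cardinal $\Theta$ which is greater than all $h_n(\omega)$. Set $\rho:=(2^\Theta)^+$ and
$\Lambda:=\rho^+$. By Hausdorff's formula, we have $\rho^\Theta=\rho$ and $\Lambda^\Theta=\Lambda$.
From now on, {\em the letters $\lambda$, $\mu$, $\nu$ and $\sigma$ denote infinite cardinals
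smaller than $\Theta$}.

\subsection{Small ultrafilters}\label{s5.2}

We call an ultrafilter $W$ on a set $I$ {\em $\nu$-small} if every function $I\to\Lambda$ takes at most
$\nu$ values on some member of $W$. The same then holds for functions to any set of cardinality at most
$\Lambda$. A $\nu$-small ultrafilter is $\mu$-small for all $\mu\geq\nu$.

\begin{example}\label{exsmall}
{\rm
Every ultrafilter on a set of cardinality at most $\nu$ is $\nu$-small. An ultrafilter on $\nu^+$ which
contains no bounded set is $\nu^+$-small. It is not $\nu$-small, as the identity function shows.
}
\end{example}

\begin{lemma}\label{lemsum}
The ultrafilter $W=\sum_U W_k$ is $\nu$-small if and only if $U$ is $\nu$-small and $W_k$ is $\nu$-small
for almost all $k$.
\end{lemma}

\begin{proof}
Let $W$ be $\nu$-small. Considering functions which are constant on each $I_k$, we see that $U$ is
$\nu$-small. Suppose that almost every $W_k$ fails to be $\nu$-small, and choose a function on $I_k$
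witnessing this. The union of these functions, extended by zero, takes more than $\nu$ values on every
member of $W$, a contradiction.

Conversely, let $f:\bigsqcup_k I_k\to\Lambda$. For almost all $k$, there is $X_k\subset\Lambda$ such that
$|X_k|\leq\nu$ and $f^{-1}(X_k)\cap I_k\in W_k$. There are only $\Lambda^\nu=\Lambda$ possibilities for $X_k$.
Hence at most $\nu$ different sets $X_k$ occur on some member of $U$. Their union $X$ satisfies
$|X|\leq\nu$ and $f^{-1}(X)\in W$.
\end{proof}

The next lemma is a variant of Silver's argument for the existence of a finest partition, see \cite{Si}.

\begin{lemma}\label{lemsilver}
Let $W$ be a $\nu$-small ultrafilter on $I$ and let $\fA$ be a structure with universe $\Lambda$.
Then $\fA^I/W$ is isomorphic to an ultrapower of $\fA$ with index set $\nu$.
\end{lemma}

\begin{proof}
A family of at most $\Theta$ functions $I\to\Lambda$ can be viewed as one function with values in a set of
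cardinality $\Lambda^\Theta=\Lambda$. Therefore all members of the family factor, modulo $W$, through one
function $I\to\nu$.

It follows that, modulo $W$, there are at most $2^\nu$ functions $I\to\nu$. Indeed, otherwise we could
apply the above to $(2^\nu)^+<\Theta$ inequivalent ones, whereas there are only $2^\nu$ functions
$\nu\to\nu$. Applying the first paragraph to a full set of representatives, we get $\pi:I\to\nu$ through which every
function $I\to\nu$ factors modulo $W$. Every function $I\to\Lambda$ factors modulo $W$ through some function
$I\to\nu$, and hence through $\pi$. So composition with $\pi$ is an isomorphism
$\fA^\nu/\pi(W)\to\fA^I/W$.
\end{proof}

\subsection{A rigid structure}\label{s5.3}

Let $\Delta$ be the set of all ordinals $\delta<\Lambda$ of cofinality $\rho$. This set is stationary in $\Lambda$.
By Solovay's theorem, see \cite[Chapter~8]{Je}, it is a disjoint union of $\Lambda$ stationary sets.
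Fix a structure $\fA=(\Lambda;<,\rho,\ell,g,\varepsilon)$, where $<$ is the usual order, $\rho$ is a constant,
and
\begin{itemize}
\item $\ell$ is a binary function such that, for each $\delta\in\Delta$, the sequence
$(\ell(\delta,\xi))_{\xi<\rho}$ is strictly increasing and cofinal in $\delta$;
\item $g$ is a unary function such that $g^{-1}(\alpha)\cap\Delta$ is stationary for each $\alpha<\Lambda$;
\item $\varepsilon$ is a binary relation such that every subset of $\Lambda$ of cardinality at most $\Theta$
has the form $\{\alpha\,:\,\alpha\mathrel{\varepsilon}x\}$ for some $x<\Lambda$.
\end{itemize}
The last condition can be met since $\Lambda^\Theta=\Lambda$.

The following proof adapts to ultrapowers two known ideas. Fixed points are obtained from cofinal
sequences as in the construction of rigid relations in \cite{VPH}. Stationary partitions are used as in
Woodin's proof of Kunen's inconsistency theorem, see \cite{HKP}.

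\begin{lemma}\label{lemrigid}
Let $N=\fA^I/W$, where $|I|\leq\Theta$. Then the diagonal map $i:\fA\to N$ is the only elementary
embedding of $\fA$ into $N$.
\end{lemma}

\begin{proof}
Let $j:\fA\to N$ be an elementary embedding. Set $N_\Lambda:=N$ and $N_\rho:=\{y\in N\,:\,y<\rho^N\}$.
Let $\kappa\in\{\rho,\Lambda\}$. As $\kappa$ is regular and greater than $|I|$, the set
$i[\kappa]=\{i(\alpha)\,:\,\alpha<\kappa\}$ is cofinal in $N_\kappa$. For $\alpha<\kappa$, the element
$i(\alpha)$ has at most $|\alpha|^\Theta<\kappa$ predecessors. Since $j[\kappa]$ is a subset of $N_\kappa$ of
cardinality $\kappa$, it is cofinal in $N_\kappa$ as well.

Let $\delta\in\Delta$ and $y<j(\delta)$. By elementarity, $\ell^N(j(\delta),{}_-)$ is increasing on $N_\rho$, and
$y<\ell^N(j(\delta),\eta)$ for some $\eta\in N_\rho$. Choose $\xi<\rho$ such that $\eta<j(\xi)$. Then
$y<j(\ell(\delta,\xi))$. This shows that $j[\delta]$ is cofinal in the set of predecessors of $j(\delta)$.
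The same applies to $i$ in place of $j$.

Let $\Xi$ be the set of all $\delta<\Lambda$ such that, for each $\alpha<\delta$, there is $\beta<\delta$ satisfying
$j(\alpha)<i(\beta)$ and $i(\alpha)<j(\beta)$. By the first paragraph, $\Xi$ is closed and unbounded in $\Lambda$.
By the second paragraph, for $\delta\in\Xi\cap\Delta$, the elements $i(\delta)$ and $j(\delta)$ have the same
predecessors and hence coincide. Finally, every $\alpha<\Lambda$ is equal to $g(\delta)$ for some
$\delta\in\Xi\cap\Delta$. Therefore $j(\alpha)=g^N(j(\delta))=g^N(i(\delta))=i(\alpha)$.
\end{proof}

\begin{corollary}\label{cordetect}
If $\fA^{I}/W\cong\fA^{I'}/W'$ and $W$ is $\nu$-small, then $W'$ is $\nu$-small.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemsilver}, we may assume that $I=\nu$. Let $\varphi:\fA^{I'}/W'\to\fA^I/W$ be an isomorphism
and let $i'$ and $i$ be the diagonal maps. By Lemma~\ref{lemrigid}, we have $\varphi\circ i'=i$.
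Given $f':I'\to\Lambda$, let $f:I\to\Lambda$ represent $\varphi(f')$. Choose $x$ such that
$f[I]=\{\alpha\,:\,\alpha\mathrel{\varepsilon}x\}$. Then $f\mathrel{\varepsilon}i(x)$ and hence
$f'\mathrel{\varepsilon}i'(x)$. This means that $f'$ maps some member of $W'$ into the set $f[I]$, which has
cardinality at most $\nu$.
\end{proof}

\subsection{Passing to a commutative ring}\label{s5.4}

\begin{proposition}\label{propring}
There is a commutative local ring $M$ with the following property: if $M^{I}/W\cong M^{I'}/W'$ and $W$ is
$\nu$-small, then $W'$ is $\nu$-small.
\end{proposition}

\begin{proof}
By \L{}o\'s's theorem, first order interpretations without parameters commute with ultrapowers.
In view of Corollary~\ref{cordetect}, it is thus enough to interpret $\fA$, without parameters, in a commutative local
ring. Every infinite structure of finite signature is interpretable without parameters in a simple
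graph, see \cite[Section~5.5]{Hod}. So it remains to interpret an arbitrary infinite simple graph $(V,E)$.

Let $M$ be the quotient of the polynomial ring $\mathbb{F}_3[x_v,y_e\,:\,v\in V,\,e\in E]$ by the ideal generated
by all $x_v^2$, all $x_vy_e$ with $v\in e$, and all monomials of degree three. The remaining monomials form a
basis of $M$. This ring is local with maximal ideal $\mathfrak{m}=\{z\,:\,z^3=0\}$. The product of two
elements of $\mathfrak{m}$ depends only on their linear parts.

Let $z\in\mathfrak{m}$ have linear part $\sum b_vx_v+\sum c_ey_e$. In $z^2$, the coefficient of $y_e^2$ is
$c_e^2$ and, for $u\neq v$, the coefficient of $x_ux_v$ is $2b_ub_v$. Hence the definable set
$Z:=\{z\,:\,z^2=0,\ z\mathfrak{m}\neq0\}$ consists of the elements of $\mathfrak{m}$ with linear part
$\pm x_v$ for some $v$. Two elements of $Z$ correspond to the same vertex if and only if their product is zero.

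Let $z,z'\in Z$ correspond to vertices $u\neq v$. An element $t\in\mathfrak{m}$ satisfies $tz=tz'=0$ if and
only if its linear part involves no variables except $y_{\{u,v\}}$, should that variable exist. So $\{u,v\}\in E$ if and
only if there is such a $t$ with $t^2\neq0$. This gives the required interpretation.
\end{proof}

\section{Products versus ultraproducts}\label{s6}

\subsection{Weights of atoms}\label{s6.1}

Fix a ring $M$ as in Proposition~\ref{propring}. Let $\mathcal{N}$ be the union of the classes $w(M)$, where
$w$ runs through all words in $\oP$ and $\PU$. The idempotents of a ring $B\in\mathcal{N}$ form a Boolean
algebra. By an {\em atom of} an idempotent $e$ we mean an atom $a$ of this algebra such that $a\leq e$.

In a product $\prod_j B_j$, an atom has one non-zero coordinate, and this coordinate is an atom. We identify
idempotents of $B_j$ with idempotents of the product whose other coordinates are zero. In an ultraproduct
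$B=\prod_U B_k$, idempotents and atoms are represented by sequences of idempotents and of atoms, respectively.
For an atom $a=(a_k)$, we have $aB\cong\prod_U a_kB_k$. The only idempotents of $M$ are $0$ and $1$.
Using \eqref{eqsum} and induction on the length of $w$, we conclude that, in each $B\in\mathcal{N}$, every non-zero
idempotent has an atom, and that $aB$ is isomorphic to an ultrapower $M^I/W$ for every atom $a$.

Define the {\em weight} $s(a)$ as the least $\nu$ for which $W$ is $\nu$-small. If there is no such $\nu$, set
$s(a):=\Theta$. By Proposition~\ref{propring}, the weight depends only on the ring $aB$.
For an idempotent $e$, let $\|e\|$ be the supremum of the weights of its atoms.

\begin{lemma}\label{lemweight}
Let $B=\prod_U B_k$, where $B_k\in\mathcal{N}$.
\begin{enumerate}[$($i$)$]
\item\label{wt1} If $B$ has an atom of weight at most $\nu$, then $U$ is $\nu$-small.
\item\label{wt2} Let $U$ be $\nu$-small and $\mu\geq\nu$. An idempotent $e=(e_k)$ satisfies $\|e\|\leq\mu$ if and
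only if $\|e_k\|\leq\mu$ for almost all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{wt1}, and also claim~\eqref{wt2} in the case when $e$ is an atom, follow from \eqref{eqsum} and
Lemma~\ref{lemsum}. For general $e$, note that the atoms of $e$ are exactly the elements $(a_k)$, where $a_k$
is an atom of $e_k$ for almost all $k$. Hence $e$ has an atom of weight greater than $\mu$ if and only if
almost every $e_k$ has one.
\end{proof}

\subsection{Closed idempotents}\label{s6.2}

Let $\sigma$ be a singular cardinal. We say that an idempotent $c$ {\em approaches} $\sigma$ if all its atoms
have weight less than $\sigma$, while $\|c\|=\sigma$. An idempotent $d$ is called {\em $\sigma$-closed} if no
idempotent $c\leq d$ approaches $\sigma$. This property passes to smaller idempotents.

\begin{example}\label{exclosed}
{\rm
Consider a product of ultrapowers of $M$ whose weights form an increasing sequence with supremum $\sigma$.
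Its identity element approaches $\sigma$ and hence is not $\sigma$-closed. The next lemma says that a suitable
ultrapower of this product has a $\sigma$-closed identity element.
}
\end{example}

\begin{lemma}\label{lemreg}
Let $\sigma$ be singular, let $U$ be a regular ultrafilter on $\lambda=\cf\sigma$ and let $B\in\mathcal{N}$.
Then $1\in B^\lambda/U$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
Choose an increasing sequence $(\mu_\xi)_{\xi<\lambda}$ of cardinals with $\mu_0\geq\lambda$ and supremum $\sigma$.
Let the sets $N_\xi\in U$ witness regularity. Assume that $c=(c_k)$ satisfies $\|c\|=\sigma$. As $U$ is
$\lambda$-small, Lemma~\ref{lemweight}\eqref{wt2} shows that
$Z_\xi:=\{k\in N_\xi\,:\,\|c_k\|>\mu_\xi\}$ belongs to $U$ for each $\xi$.

For $k\in\bigcup_\xi Z_\xi$, let $\xi(k)$ be the largest of the finitely many $\xi$ such that $k\in Z_\xi$.
Choose an atom $a_k$ of $c_k$ with $s(a_k)>\mu_{\xi(k)}$. Then $a=(a_k)$ is an atom of $c$, and
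$s(a_k)>\mu_\xi$ for all $k\in Z_\xi$. By Lemma~\ref{lemweight}\eqref{wt2}, we get $s(a)>\mu_\xi$ for all $\xi$.
So $s(a)\geq\sigma$ and $c$ does not approach $\sigma$.
\end{proof}

Lemma~\ref{lemreg} has no analogue for ultrafilters which are small compared to $\cf\sigma$.

\begin{lemma}\label{lemclosed}
Let $B=\prod_U B_k$, where $B_k\in\mathcal{N}$ and $U$ is $\nu$-small. Let $\sigma$ be singular and $\cf\sigma>\nu$.
\begin{enumerate}[$($i$)$]
\item\label{cl1} Given cardinals $\mu_k<\sigma$, there is $\mu$ such that $\nu\leq\mu<\sigma$ and $\mu_k\leq\mu$
for almost all $k$.
\item\label{cl2} An idempotent $c=(c_k)$ satisfies $\|c\|<\sigma$ if and only if $\|c_k\|<\sigma$ for almost all $k$.
\item\label{cl3} An idempotent $d=(d_k)$ is $\sigma$-closed if and only if almost every $d_k$ is $\sigma$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $k\mapsto\mu_k$ takes at most $\nu<\cf\sigma$ values on some member of $U$. This proves
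claim~\eqref{cl1}. Claim~\eqref{cl2} follows from claim~\eqref{cl1} and Lemma~\ref{lemweight}\eqref{wt2}.

Applying claim~\eqref{cl2} to atoms, we see that $c$ has an atom of weight at least $\sigma$ if and only if almost
every $c_k$ has one. Together with claim~\eqref{cl2} for $c$ itself, this shows that $c$ approaches $\sigma$ if and only if
almost every $c_k$ does. Claim~\eqref{cl3} follows.
\end{proof}

\subsection{Deep idempotents}\label{s6.3}

We define {\em $(n,\nu)$-deep} idempotents by induction on $n$.
\begin{itemize}
\item An idempotent $e$ is $(0,\nu)$-deep if $\|e\|>\nu$.
\item An idempotent $e$ is $(n+1,\nu)$-deep if there are a singular cardinal $\sigma$ with $\cf\sigma>\nu$ and a
$\sigma$-closed idempotent $d\leq e$ with the following property: for every $\mu<\sigma$, there is an
$(n,\mu)$-deep idempotent $c\leq d$ such that $\|c\|<\sigma$.
\end{itemize}
In the second case, we call $(\sigma,d)$ a {\em witness} for $e$.

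An $(n,\nu)$-deep idempotent remains deep if we enlarge the idempotent or decrease $\nu$. By induction on $n$, it
satisfies $\|e\|>\nu$. All notions introduced above depend only on the idempotents below $e$ and on the weights of the
atoms of $e$. In particular, an idempotent of a factor $B_j$ has the same properties in $B_j$ and in $\prod_j B_j$.

\begin{lemma}\label{lemprod}
Let $B_j\in\mathcal{N}$. If an idempotent $e=(e_j)$ of $\prod_j B_j$ is $(n,\nu)$-deep, then so is some $e_j$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, the claim follows from the description of atoms in a product. Let $e$ be
$(n+1,\nu)$-deep with witness $(\sigma,d)$. Set $\lambda:=\cf\sigma$ and choose an increasing sequence
$(\mu_\xi)_{\xi<\lambda}$ of cardinals with supremum $\sigma$. By the inductive assumption, for each $\xi$ there are
an index $j(\xi)$ and an $(n,\mu_\xi)$-deep idempotent $c_\xi\leq d_{j(\xi)}$ such that $\|c_\xi\|<\sigma$.

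If some index $j$ is equal to $j(\xi)$ for an unbounded set of $\xi$, then $(\sigma,d_j)$ is a witness for $e_j$
and we are done. Otherwise, as $\lambda$ is regular, there is an unbounded set $Y\subset\lambda$ on which
$\xi\mapsto j(\xi)$ is injective. For $\xi\in Y$, choose an atom $a_\xi$ of $c_\xi$ such that
$s(a_\xi)>\mu_\xi$. These atoms lie in different factors, so there is an idempotent $c\leq d$ whose atoms are
exactly the $a_\xi$. Then $c$ approaches $\sigma$, which is impossible since $d$ is $\sigma$-closed.
\end{proof}

\begin{lemma}\label{lemultra}
Let $U$ be a $\nu$-small ultrafilter on $J$, and let $B$ and all $B_k$ belong to $\mathcal{N}$.
\begin{enumerate}[$($i$)$]
\item\label{ul1} If an idempotent $e=(e_k)$ of $\prod_U B_k$ is $(n,\nu)$-deep, then so is almost every $e_k$.
\item\label{ul2} If an idempotent $e$ of $B$ is $(n,\nu)$-deep, then so is its diagonal image $e^*$ in $B^J/U$.
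\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\nu$ simultaneously. For $n=0$, both claims follow from
Lemma~\ref{lemweight}\eqref{wt2}. Let now $e$ be $(n+1,\nu)$-deep with witness $(\sigma,d)$.

In the situation of claim~\eqref{ul1}, almost every $d_k$ is $\sigma$-closed by Lemma~\ref{lemclosed}\eqref{cl3}.
Suppose that $(\sigma,d_k)$ fails to be a witness for almost all $k$. Then, for almost all $k$, there is
$\mu_k<\sigma$ such that no $(n,\mu_k)$-deep idempotent $c'\leq d_k$ satisfies $\|c'\|<\sigma$. Choose $\mu$ as in
Lemma~\ref{lemclosed}\eqref{cl1}. There is an $(n,\mu)$-deep idempotent $c\leq d$ such that $\|c\|<\sigma$.
As $U$ is $\mu$-small, the inductive assumption and Lemma~\ref{lemclosed}\eqref{cl2} show that, for almost all $k$,
the idempotent $c_k\leq d_k$ is $(n,\mu)$-deep and $\|c_k\|<\sigma$. This contradicts $\mu_k\leq\mu$.

In the situation of claim~\eqref{ul2}, the idempotent $d^*$ is $\sigma$-closed by Lemma~\ref{lemclosed}\eqref{cl3}.
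For $\nu\leq\mu<\sigma$, choose an $(n,\mu)$-deep $c\leq d$ such that $\|c\|<\sigma$. Then $c^*$ is $(n,\mu)$-deep by the
inductive assumption, and $\|c^*\|<\sigma$ by Lemma~\ref{lemclosed}\eqref{cl2}. Hence $(\sigma,d^*)$ is a witness for $e^*$.
\end{proof}

\subsection{Depth bounds the number of ultraproducts}\label{s6.4}

\begin{proposition}\label{proplower}
Let $w$ be a word in $\oP$ and $\PU$ in which $\PU$ occurs at most $n$ times, and let $B\in w(M)$.
Then there is no $\nu$ for which $1\in B$ is $(n,\nu)$-deep.
\end{proposition}

\begin{proof}
We use induction on the length of $w$, for all $n$ simultaneously. If $w$ is empty, then $\|1\|=\omega$ and the
claim follows. The case $w=\oP w'$ follows from Lemma~\ref{lemprod}.

Let $w=\PU w'$. Then $n\geq1$ and $B\cong\prod_U B_k$, where $B_k\in w'(M)$. Assume that $1\in B$ is
$(n,\nu)$-deep with witness $(\sigma,d)$. In particular, $B$ has an atom of some weight $\mu<\sigma$. By
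Lemma~\ref{lemweight}\eqref{wt1}, the ultrafilter $U$ is $\mu$-small. By the definition of a witness, $B$ has an
$(n-1,\mu)$-deep idempotent, so $1\in B$ is $(n-1,\mu)$-deep. By Lemma~\ref{lemultra}\eqref{ul1}, the same holds for
$1\in B_k$ for almost all $k$. This contradicts the inductive assumption, since $\PU$ occurs at most $n-1$ times in $w'$.
\end{proof}

\subsection{Construction of deep rings}\label{s6.5}

\begin{proposition}\label{propupper}
If $h_n(\nu)<\Theta$, then there is a ring $B(n,\nu)\in(\PU\oP)^n\PU(M)$ whose identity element is
$(n,\nu)$-deep and satisfies $\|1\|\leq h_n(\nu)$.
\end{proposition}

\begin{proof}
We use induction on $n$. By Example~\ref{exsmall}, there is an ultrapower of $M$ of weight $\nu^+$, which we take
for $B(0,\nu)$.

Assume that $\sigma:=h_{n+1}(\nu)<\Theta$. Set $\lambda:=\nu^+=\cf\sigma$ and consider the sequence
\eqref{eqseq}. As $h_n(\nu_\xi)=\nu_{\xi+1}<\sigma$, all rings $B(n,\nu_\xi)$ exist. Let $U$ be a regular
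ultrafilter on $\lambda$ and define
\begin{displaymath}
B(n+1,\nu):=\Big(\prod_{\xi<\lambda}B(n,\nu_\xi)\Big)^{\lambda}\Big/U.
\end{displaymath}
This ring belongs to $(\PU\oP)^{n+1}\PU(M)$. The ultrafilter $U$ is $\lambda$-small, so $\|1\|\leq\sigma$ by
Lemma~\ref{lemweight}\eqref{wt2}. By Lemma~\ref{lemreg}, the identity element is $\sigma$-closed.

Given $\mu<\sigma$, choose $\xi$ such that $\nu_\xi\geq\mu$. Let $c$ be the identity element of the factor
$B(n,\nu_\xi)$. As $\nu_\xi\geq\lambda$, the ultrafilter $U$ is $\nu_\xi$-small. By Lemma~\ref{lemultra}\eqref{ul2},
the diagonal image $c^*$ is $(n,\nu_\xi)$-deep and hence $(n,\mu)$-deep. By Lemma~\ref{lemweight}\eqref{wt2}, we have
$\|c^*\|\leq\nu_{\xi+1}<\sigma$. Thus $(\sigma,1)$ is a witness showing that $1$ is $(n+1,\nu)$-deep.
\end{proof}

\begin{theorem}\label{thmPU}
There is a commutative local ring $M$ such that, for every $n$, the class $(\PU\oP)^n\PU(M)$ contains a ring which
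does not belong to $w(M)$ for any word $w$ in $\oP$ and $\PU$ with at most $n$ occurrences of $\PU$.
In particular, $\langle\oP,\PU\rangle$ is infinite.
\end{theorem}

\begin{proof}
By our choice of $\Theta$, Proposition~\ref{propupper} gives a ring $B(n,\omega)$ for every $n$.
It has the required property by Proposition~\ref{proplower}. If $\langle\oP,\PU\rangle$ were finite, all its elements
would be represented by words of bounded length, which is thus impossible.
\end{proof}

\section{Classification of the finite monoids}\label{s7}

\subsection{The main results}\label{s7.1}

\begin{theorem}\label{thmmain}
For $\Sigma\subset\{\oH,\oS,\oR,\oC,\oP,\PS,\PF,\PU,\Ld,\Li\}$, the monoid $\langle\Sigma\rangle$ is finite if and only if
$\Sigma$ contains none of the sets
\begin{displaymath}
\{\oP,\PU\},\qquad\{\oC,\PS\},\qquad\{\Ld\},\qquad\{\Li\}.
\end{displaymath}
The same is true if the operators are applied only to algebras of finite type.
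\end{theorem}

\begin{proof}
If $\Sigma$ contains none of the four sets, then $\langle\Sigma\rangle$ is finite by Proposition~\ref{propfin}.
Restriction to finite types replaces this monoid by a quotient. Each of the four sets generates an infinite monoid by
Theorem~\ref{thmPU} and Propositions~\ref{propCS} and~\ref{proplim}. This already happens for algebras of finite type:
for the first set we used rings, and for the other three we can apply Lemma~\ref{lemhat}.
\end{proof}

Thus there are exactly four maximal sets which generate a finite monoid. They are obtained from $\{\oH,\oS,\oR,\PF\}$
by adding one of $\oC$, $\PS$ and one of $\oP$, $\PU$. For the two exceptional pairs we get a complete description.

\begin{theorem}\label{thmfree}
Let $\{\oX,\oY\}$ be $\{\oP,\PU\}$ or $\{\oC,\PS\}$. Then $\oX^2=\oX$ and $\oY^2=\oY$ are defining relations for
$\langle\oX,\oY\rangle$. Two different alternating words satisfy $u\leq v$ if and only if $u$ is shorter than $v$.
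For $\{\oP,\PU\}$, both claims remain true if the operators are applied only to commutative rings.
\end{theorem}

\begin{proof}
Modulo the two relations, every word is equal to an alternating one. The monoid is infinite by Theorem~\ref{thmPU} or
Proposition~\ref{propCS}. So Lemma~\ref{lemtwo} gives the description of the order and, in particular, shows that different
alternating words define different operators. The proof of Lemma~\ref{lemtwo} applies verbatim to closure operators on
classes of commutative rings, which gives the last claim.
\end{proof}

\subsection{Remaining questions}\label{s7.2}

We have not computed the cardinalities of the four maximal finite monoids. Further, the ring in Theorem~\ref{thmPU} is very
large, and our argument gives no information when all factors $aB$ are finite.

\begin{problem}\label{prob}
{\rm
Is the closure of the two-element Boolean algebra under direct products and ultraproducts reached after finitely many
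alternations?
}
\end{problem}

\begin{thebibliography}{9999}

\bibitem[CK]{CK} C.~C.~Chang, H.~J.~Keisler. Model theory. Third edition. North-Holland, Amsterdam, 1990.

\bibitem[CJ]{CJ} S.~D.~Comer, J.~S.~Johnson. The standard semigroup of operators of a variety.
Algebra Universalis {\bf 2} (1972), 77--79.

\bibitem[Gr]{Gr} G.~Gr\"atzer. Universal algebra. Van Nostrand, Princeton, 1968.

\bibitem[GL]{GL} G.~Gr\"atzer, H.~Lakser. A note on the implicational class generated by a class of structures.
Canad. Math. Bull. {\bf 16} (1973), 603--605.

\bibitem[Ha]{Ha} E.~Halu\v{s}kov\'a. On iterated direct limits of a monounary algebra.
Contributions to General Algebra {\bf 10}, Heyn, Klagenfurt, 1998, 189--195.

\bibitem[HKP]{HKP} J.~D.~Hamkins, G.~Kirmayer, N.~L.~Perlmutter. Generalizations of the Kunen inconsistency.
Ann. Pure Appl. Logic {\bf 163} (2012), 1872--1890.

\bibitem[Hod]{Hod} W.~Hodges. Model theory. Cambridge University Press, Cambridge, 1993.

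\bibitem[H\"o]{Hof} H.~H\"oft. A normal form for some semigroups generated by idempotents.
Fund. Math. {\bf 84} (1974), 75--78.

\bibitem[Je]{Je} T.~Jech. Set theory. The third millennium edition. Springer, Berlin, 2003.

\bibitem[KM]{KM} G.~Kudryavtseva, V.~Mazorchuk. On Kiselman's semigroup.
Yokohama Math. J. {\bf 55} (2009), 21--46.

\bibitem[LT]{LT} J.~Lawrence, B.~Tasi\'c. $HSP\neq SHPS$ for commutative rings with identity.
Proc. Amer. Math. Soc. {\bf 134} (2006), 943--948.

\bibitem[MT]{MT} R.~Madar\'asz, B.~Tasi\'c. On the partially ordered semigroup generated by the class operators
$I$, $R$, $H$, $S$, $P$. Order {\bf 18} (2001), 49--60.

\bibitem[Nel]{Ne} E.~Nelson. Finiteness of semigroups of operators in universal algebra.
Canad. J. Math. {\bf 19} (1967), 764--768.

\bibitem[Neu]{Neu} P.~M.~Neumann. The inequality of $SQPS$ and $QSP$ as operators on classes of groups.
Bull. Amer. Math. Soc. {\bf 76} (1970), 1067--1069.

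\bibitem[Pi]{Pi} D.~Pigozzi. On some operations on classes of algebras.
Algebra Universalis {\bf 2} (1972), 346--353.

\bibitem[Si]{Si} J.~H.~Silver. Indecomposable ultrafilters and $0^{\#}$. Proceedings of the Tarski Symposium,
Proc. Sympos. Pure Math. {\bf 25}, Amer. Math. Soc., Providence, 1974, 357--363.

\bibitem[Ta]{Ta} B.~Tasi\'c. On the partially ordered monoid generated by the operators $H$, $S$, $P$, $P_s$
on classes of algebras. J. Algebra {\bf 245} (2001), 1--19.

\bibitem[VPH]{VPH} P.~Vop\v{e}nka, A.~Pultr, Z.~Hedrl\'in. A rigid relation exists on any set.
Comment. Math. Univ. Carolinae {\bf 6} (1965), 149--155.

\end{thebibliography}

\end{document}
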